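# Representation growth of nilpotent groups via a single height integral

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Dung and Voll on the abscissa of convergence, meromorphic continuation and asymptotics of representation zeta functions of unipotent group schemes. Almost every Euler factor is the integral of a height function over affine space, and the theorem is read off from the boundary of one compactification. One clause of the original statement, that the pole order is independent of the number field, is false. We give counterexamples and determine the exact dependence.

## 1. Introduction

For a group $\Gamma$, let $\tilde r_n(\Gamma)$ be the number of $n$-dimensional irreducible complex representations up to twisting by one-dimensional ones, and put $\zeta_\Gamma(s)=\sum_n\tilde r_n(\Gamma)n^{-s}$. Representations of profinite groups are assumed continuous.

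Let $K$ be a number field. Let $\mathbf G$ be a unipotent group scheme over $\mathcal O_K$, that is, a smooth affine group scheme with connected unipotent geometric fibres. This includes the schemes $\mathbf G_\Lambda$ attached to nilpotent Lie lattices in [SV] and [DV]. As in [DV, §2], we assume that $\mathbf G_K$ is non-abelian, since otherwise the zeta function is $1$. An *étale $K$-algebra* will mean a nonempty finite product of finite extensions of $K$.

**Theorem 1.** *There are $a,\delta\in\mathbb Q_{>0}$ and an étale $K$-algebra $E$, depending only on $\mathbf G$, with the following property. Let $L/K$ be any finite extension, and let $\beta(L)$ be the number of field factors of $E\otimes_KL$. Then:*

1. *The abscissa of convergence of $\zeta_{\mathbf G(\mathcal O_L)}(s)$ is $a$.*
2. *This function continues meromorphically to $\operatorname{Re}s>a-\delta$. Its only pole there is at $s=a$, and has order $\beta(L)$.*
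3. *For some $c_L>0$,*
$$\sum_{n\le x}\tilde r_n(\mathbf G(\mathcal O_L))\sim c_L\,x^a(\log x)^{\beta(L)-1}\qquad(x\to\infty).$$

**Proposition 2.** *Every étale $K$-algebra $E$ occurs in Theorem 1 for some $\mathbf G_\Lambda$ of class $2$. In particular, for $K=\mathbb Q$ and $E=\mathbb Q(i)$, the pole is simple for $L=\mathbb Q$ and double for $L=\mathbb Q(i)$.*

### Previous results

Stasinski and Voll [SV] established the Euler product and asked about the abscissa and continuation. Hrushovski, Martin and Rideau [HMR] proved by model theory that the abscissa is rational. The strongest result is Theorem A of Dung and Voll [DV]. For $\mathbf G=\mathbf G_\Lambda$ it gives (1), (3), and (2) with uniqueness of the pole on the line $\operatorname{Re}s=a$.

Their proof converts the Poincaré series of [SV] into the integrals over $\mathfrak p\times\mathrm{GL}_d(\mathfrak o)$ studied in [V]. It then principalises an ideal on a flag variety and subdivides an orthant into simple cones. Exceptional primes require the bad-reduction analysis of [AKOV] and a commensurability lemma. Finally, the Euler product is compared with Artin $L$-functions, following [dSG]. I know of no other proof. The later related papers [Li] and [Su] work in the same framework.

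### What is new

**The proof.** We use none of the machinery just listed. We integrate over the whole dual of the derived Lie algebra, where the integrand is a product of powers of two heights. On a suitable compactification it is locally a monomial, so no cones arise, and compactness handles the bad primes. The required form of the orbit method is proved below, for all primes at once.

**A correction.** Theorem A of [DV] also asserts that the pole order is independent of $L$. Proposition 2 disproves this clause. Theorem 1 contains every other assertion of Theorem A. It also shows that the clause holds exactly when $E\cong K^n$ for some $n$, so it always holds after replacing $K$ by a suitable finite extension. Sulca [Su, §2] observed the analogous jump of the pole order for cone integrals, using the ideals of $\mathbb Z[i]$.

**Two small gains.** We treat all unipotent group schemes. We also choose $\delta$ so that there are no further poles in the half-plane, a point raised in [DV, §1.1].

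The ingredients have known sources. Weighting characters by orbit sizes comes from [V] and [SV]. The proof of Lemma 4 adapts Drinfeld's approach to the orbit method, as presented by Boyarchenko and Sabitova [BS]. The calculation on residue discs goes back to Denef [Den]. Comparing height integrals with Dedekind zeta functions is standard in work on Manin's conjecture; see Chambert-Loir and Tschinkel [CT]. We give all these arguments in full.

### Results used

We use textbook character theory, spreading out [P, §3.2], and the fact that a Dedekind zeta function is holomorphic on $\mathbb C$ apart from a simple pole at $1$. Beyond these we quote four results, all also used in [DV].

* **Euler product** [SV, Proposition 2.2]. As Dirichlet series, $\zeta_{\mathbf G(\mathcal O_L)}(s)=\prod_{\mathfrak p}\zeta_{\mathbf G(\mathcal O_{L,\mathfrak p})}(s)$. Here $\mathfrak p$ runs over the nonzero primes of $\mathcal O_L$, and $\mathcal O_{L,\mathfrak p}$ is the completion.
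* **Resolution** [H]. Let $Y$ be a projective $K$-variety with a smooth dense open subset $U$. There is a birational morphism $X\to Y$, an isomorphism over $U$, such that $X$ is smooth and projective and $X\setminus U$ is a strict normal crossings divisor.
* **Lang–Weil** [LW]. A geometrically irreducible $n$-dimensional projective variety over $\mathbb F_q$ has $q^n+O(q^{n-1/2})$ rational points. The constant depends only on $n$, the degree and the ambient dimension.
* **Delange's theorem** [Del]. Suppose $f(s)=\sum r_nn^{-s}$, with $r_n\ge0$, converges for $\operatorname{Re}s>a>0$. Suppose that, for an integer $\beta\ge1$, the function $(s-a)^\beta f(s)$ extends holomorphically to a neighbourhood of $\operatorname{Re}s\ge a$, with value $C>0$ at $a$. Then $\sum_{n\le x}r_n\sim \frac{C}{a(\beta-1)!}x^a(\log x)^{\beta-1}$.

## 2. The Euler factors as integrals

Let $\mathfrak g$ be the Lie algebra of $\mathbf G_K$, and $c$ its nilpotency class. Choose a basis $e_1,\dots,e_h$ of $\mathfrak g$ such that $e_1,\dots,e_d$ is a basis of $\mathfrak g'=[\mathfrak g,\mathfrak g]$. Thus $d\ge1$. Regard $y=(y_1,\dots,y_d)$ as the linear form $e_l\mapsto y_l$ on $\mathfrak g'$, and put
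$$R(y)=\big(y([e_i,e_j])\big)_{i\le h,\ j\le h},\qquad S(y)=\big(y([e_i,e_j])\big)_{i\le h,\ j\le d}.$$

We fix a sufficiently divisible integer $N\geq1$. The finitely many conditions on $N$ are stated as they arise, and none involves $L$. A prime $\mathfrak p$ of $L$ is *good* if $\mathfrak p\nmid N$. Write $F=L_{\mathfrak p}$, with valuation ring $\mathfrak o$ and residue field $\mathbb F_q$. A uniformiser has absolute value $q^{-1}$, and $\mathfrak o$ has measure $1$.

For an $h\times n$ matrix $M$ over $F$, let $\|M\|$ be the largest absolute value of a minor of any size, **including the empty minor $1$**. By the Cauchy–Binet formula, multiplying $M$ on either side by a fixed invertible matrix changes $\|M\|$ by a bounded factor. There is no change if that matrix is invertible over $\mathfrak o$. Hence
$$\|M\|=\big|\mathfrak o^h:\{x\in\mathfrak o^h: xM\in\mathfrak o^n\}\big|,\tag{1}$$
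because in Smith normal form both sides are $\prod_j\max(1,|M_{jj}|)$. Define
$$Z_{\mathfrak p}(s)=\int_{F^d}\|R(y)\|^{-s/2}\,\|S(y)\|^{-1}\,dy.$$

**Proposition 3.** *If $\mathfrak p$ is good, then $\zeta_{\mathbf G(\mathfrak o)}(s)=Z_{\mathfrak p}(s)$ as series in $q^{-s/2}$. For every $\mathfrak p$ and every real $\sigma\ge0$, if $Z_{\mathfrak p}(\sigma)$ is finite then so is $\zeta_{\mathbf G(\mathfrak o)}(\sigma)$.*

### Set-up

The logarithm identifies $\mathbf G(F)$ with $\mathfrak g_F$ under the Baker–Campbell–Hausdorff product $*$. Conjugation by $x$ is $e^{\operatorname{ad}x}$, and $G=\mathbf G(\mathfrak o)$ is a compact open subgroup.

There are Lie polynomials $\phi,\psi$ over $\mathbb Q$ such that, modulo terms of degree greater than $c$,
$$x*z=x'+z',\qquad\text{where}\quad x'=e^{\operatorname{ad}\phi(x,z)}x,\quad z'=e^{\operatorname{ad}\psi(x,z)}z.\tag{2}$$
To find them, start with $\phi=\psi=0$. The lowest homogeneous part of $x*z-x'-z'$ has some degree $n\ge2$, so it equals $[\phi_1,x]+[\psi_1,z]$ with $\phi_1,\psi_1$ of degree $n-1$. Adding $\phi_1,\psi_1$ to $\phi,\psi$ leaves an error of degree greater than $n$. Repeat.

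In coordinates adapted to the lower central series, the maps $z\mapsto x*z$ and $(x,z)\mapsto(x',z')$ add to each coordinate a polynomial in the earlier ones. They are therefore bijections that preserve additive Haar measure.

We require that $c!\mid N$ and that $N$ clears the denominators of $*$, $\phi$ and $\psi$. We also require two conditions over $\mathcal O_K[1/N]$: the logarithm identifies $\mathbf G$ with the affine space on $e_1,\dots,e_h$, and the brackets $[e_i,e_j]$ span the same module as $e_1,\dots,e_d$.

Choose an $\mathfrak o$-lattice $\mathfrak h\subset\mathfrak g_F$, stable under conjugation by $G$, with
$$\mathfrak h':=[\mathfrak h,\mathfrak h]\subseteq N\mathfrak h,\qquad N^{-1}\mathfrak h\subseteq G.$$
For good $\mathfrak p$, take $\mathfrak h=\sum\mathfrak oe_i=G$. Otherwise take a sufficiently small scalar multiple of a $G$-stable lattice, which exists because $G$ is compact.

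Then $H=(\mathfrak h,*)$ is an open normal subgroup of $G$, and additive Haar measure is a Haar measure on $H$. Moreover $\phi(x,z),\psi(x,z)\in G$ for $x,z\in\mathfrak h$. Put
$$m=|G:H|,\qquad m'=|\mathfrak h\cap\mathfrak g_F':\mathfrak h'|.$$
Both indices are finite, and both equal $1$ when $\mathfrak p$ is good.

For $\mathfrak a\in\{\mathfrak h,\mathfrak h'\}$, let $\widehat{\mathfrak a}$ be the group of continuous additive characters of $\mathfrak a$. The compact group $G$ acts on this discrete set with finite orbits. For $\omega\in\widehat{\mathfrak a}$ we have
$$\operatorname{Stab}_H(\omega)=\{x\in\mathfrak h:\omega([x,\mathfrak a])=1\}.\tag{3}$$
Indeed, $e^{\operatorname{ad}x}-1=(\operatorname{ad}x)\,u$ with $u=\sum_{k=1}^c(\operatorname{ad}x)^{k-1}/k!$. Since $[\mathfrak h,\mathfrak a]\subseteq N\mathfrak a$, the nilpotent map $u-1$ preserves $\mathfrak a$. So $u\mathfrak a=\mathfrak a$, which gives (3).

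### Characters

**Lemma 4.** *Each irreducible character $\chi$ of $G$ restricts on $H$ to a positive multiple of $\sum_{\omega\in\Omega_\chi}\omega$, for a unique $G$-orbit $\Omega_\chi\subset\widehat{\mathfrak h}$. Every orbit arises from at least one and at most $m$ characters. Moreover $\chi(1)^2\ge|\Omega_\chi|$, with equality if $m=1$.*

*Proof.* Give $H$ total measure $1$. Let $\mathcal C$ be the space of locally constant functions on $H$ that are invariant under conjugation by $G$. The measure-preserving bijection $(x,z)\mapsto(x',z')$ sends $\mathfrak h^2$ into itself, hence onto a subset of full measure. It replaces $x$ and $z$ by $G$-conjugates. So for $f,g\in\mathcal C$ and any locally constant $k$, (2) gives
$$\iint_{\mathfrak h^2} f(x)g(z)\,k(x*z)\,dx\,dz=\iint_{\mathfrak h^2} f(x)g(z)\,k(x+z)\,dx\,dz.$$
Thus group convolution and additive convolution agree on $\mathcal C$.

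For additive convolution, the sums $\sum_{\omega\in\Omega}\omega$ over $G$-orbits $\Omega\subset\widehat{\mathfrak h}$ form a basis of $\mathcal C$ consisting of orthogonal idempotents. For group convolution, so do the sums $\sum_{\theta\in\Theta}\theta(1)\theta$ over $G$-orbits $\Theta\subset\operatorname{Irr}(H)$. Any such basis is the set of primitive idempotents, so the two bases coincide. This gives a bijection $\Omega\leftrightarrow\Theta$. Evaluating at the identity gives $|\Omega|=|\Theta|\,\theta(1)^2$.

By Clifford's theorem, $\chi|_H$ is a positive integer multiple of $\sum_{\theta\in\Theta}\theta$ for a unique $\Theta$. This proves the first and last assertions. The characters belonging to $\Theta$ are the constituents of $\operatorname{Ind}_H^G\theta$. Each has degree at least $\theta(1)$, so there are between $1$ and $m$ of them. ∎

### Proof of Proposition 3

Send $\chi$ to the $G$-orbit $\Omega_\chi|_{\mathfrak h'}\subset\widehat{\mathfrak h'}$. Every orbit is obtained, since characters of $\mathfrak h'$ extend to $\mathfrak h$.

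*The map is constant on twist classes.* Let $\lambda$ be a linear character of $G$. By Lemma 4, $\lambda|_H$ is a $G$-fixed additive character. By (3) it is trivial on $\mathfrak h'$. Clearly $\Omega_{\lambda\chi}=\lambda|_H\cdot\Omega_\chi$.

*Each fibre contains at most $mm'$ twist classes.* An additive character of $\mathfrak h$ that is trivial on $\mathfrak h\cap\mathfrak g_F'$ extends to $\mathfrak g_F/\mathfrak g_F'$. Since $x*z\equiv x+z \pmod{\mathfrak g'_F}$, it therefore extends to a linear character of $G$. Modulo these characters, a given $\omega\in\widehat{\mathfrak h'}$ has $m'$ extensions $\omega_1,\dots,\omega_{m'}$ to $\mathfrak h$. So each $\chi$ in the fibre over $G\omega$ has a twist whose orbit is some $G\omega_j$. By Lemma 4, each $G\omega_j$ accounts for at most $m$ characters.

*Orbit sizes.* Fix an additive character $\epsilon$ of $F$ that is trivial on $\mathfrak o$ but on no larger fractional ideal. Then $y\mapsto\omega_y=\epsilon\circ y$ identifies $F^d/\Delta$ with $\widehat{\mathfrak h'}$, where $\Delta$ is the lattice dual to $\mathfrak h'$. Let $R_{\mathfrak h}(y)$ and $S_{\mathfrak h}(y)$ be the matrices of $y([\cdot,\cdot])$ on $\mathfrak h\times\mathfrak h$ and on $\mathfrak h\times\mathfrak h'$, in fixed $\mathfrak o$-bases.

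The stabiliser (3) has the same index for $*$ as for $+$, since the Haar measures agree. So by (1), the $H$-orbit of $\omega_y$ has size $\|S_{\mathfrak h}(y)\|$, and the $H$-orbit of any extension of $\omega_y$ to $\mathfrak h$ has size $\|R_{\mathfrak h}(y)\|$. The $G$-orbits are at least as large. In particular, every $\chi$ over $G\omega_y$ has $\chi(1)^2\ge\|R_{\mathfrak h}(y)\|$.

Now count the $G$-orbits by giving each $\omega_y$ the weight $1/|G\omega_y|$. For $\sigma\geq0$ we obtain
$$\zeta_G(\sigma)\le mm'\sum_{y\in F^d/\Delta}\|R_{\mathfrak h}(y)\|^{-\sigma/2}\,\|S_{\mathfrak h}(y)\|^{-1}.\tag{4}$$
The matrices $R_{\mathfrak h},S_{\mathfrak h}$ differ from $R,S$ by fixed changes of basis. Hence the right side is at most a constant times $Z_{\mathfrak p}(\sigma)$.

If $\mathfrak p$ is good, then $m=m'=1$ and $\Delta=\mathfrak o^d$, and we may take $R_{\mathfrak h}=R$ and $S_{\mathfrak h}=S$. Twist classes now correspond bijectively to the orbits $G\omega_y$. The orbit has size $\|S(y)\|$, and the corresponding class has degree $\|R(y)\|^{1/2}$. Thus $\zeta_G=Z_{\mathfrak p}$. ∎

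## 3. Evaluating the integral

List the minors of $R(y)$ as $f_0=1,f_1,\dots$ and those of $S(y)$ as $g_0=1,g_1,\dots$. Embed $\mathbb A^d_K$ in a product of three projective spaces by
$$y\mapsto\big((1:y_1:\dots:y_d),\ (f_0:f_1:\cdots),\ (g_0:g_1:\cdots)\big),$$
and resolve the closure of the image. We obtain a smooth projective variety $X\supset\mathbb A^d$ on which all three maps are morphisms. Its boundary $X\setminus\mathbb A^d$ is a nonempty strict normal crossings divisor, with $K$-irreducible components $D_i$.

Along $D_i$, let $A_i$ be the largest pole order of an $f_j$, let $B_i$ be the largest pole order of a $g_j$, and let $\kappa_i\in\mathbb Z$ be the pole order of $dy=dy_1\wedge\dots\wedge dy_d$. Put
$$w_i(s)=\tfrac12A_is+B_i-\kappa_i+1.$$

**Every $A_i$ is positive.** The morphism $X\to\mathbb P^d$ is an isomorphism over $\mathbb A^d$, so it sends $D_i$ into the hyperplane at infinity. Hence some $y_l$ has a pole along $D_i$. But $y_l$ is a linear combination of the entries of $R(y)$, because the brackets span $\mathfrak g'$.

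Cover $X$ by finitely many affine open sets $U$ with étale coordinates $t=(t_1,\dots,t_d)$, such that the components $D_{i_1},\dots,D_{i_r}$ meeting $U$ are cut out by $t_1,\dots,t_r$. Write $t^A=\prod_{j\le r}t_j^{A_{i_j}}$, and define $t^B$ and $t^\kappa$ likewise. For sufficiently small charts:

* **(a)** the functions $t^Af_j$ are regular on $U$ and generate the unit ideal, and the same holds for the functions $t^Bg_j$;
* **(b)** $dy=v\,t^{-\kappa}\,dt_1\wedge\dots\wedge dt_d$, with $v$ a unit on $U$.

For (a), the morphism $(f_0:f_1:\cdots)$ is locally given by regular functions $\tilde f_j$ without common zero, with $f_j=\tilde f_j/\tilde f_0$. The function $\tilde f_0$ vanishes only on the boundary, and to order $A_i$ along $D_i$, so it is a unit times $t^A$. The same argument applies to the $g_j$. Statement (b) holds because $dy$ has no zeros or poles on $\mathbb A^d$.

We require $N$ to be such that $X$ extends to a smooth projective scheme over $\mathcal O_K[1/N]$, together with the $D_i$, their complement $\mathbb A^d$, the covering by charts, and properties (a) and (b).

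**Lemma 5.** *Suppose that $\operatorname{Re}w_i(s)>0$ for all $i$. Then $Z_{\mathfrak p}(s)$ converges absolutely for every $\mathfrak p$. For good $\mathfrak p$,*
$$Z_{\mathfrak p}(s)=q^{-d}\sum_{P\in X(\mathbb F_q)}\ \prod_{i:\,P\in D_i}\frac{q-1}{q^{w_i(s)}-1}.\tag{5}$$

*Proof.* The boundary has measure zero, so we may integrate over $X(F)$. Near any point of $X(F)$, the coordinates $t$ of a chart are analytic coordinates, and the three functions $|v|$, $\max_j|t^Af_j|$ and $\max_j|t^Bg_j|$ are nonzero constants. There the measure being integrated is a constant times
$$\prod_{j\le r}|t_j|^{w_{i_j}(s)-1}\,dt.$$
This is locally integrable, and $X(F)$ is compact. The first assertion follows.

Let $\mathfrak p$ be good. Then $X(F)=X(\mathfrak o)$ is the disjoint union of the residue discs of the points $P\in X(\mathbb F_q)$. Choose a chart containing $P$. By Hensel's lemma, $t$ maps the disc of $P$ bijectively onto a residue class modulo $\mathfrak p$ in $\mathfrak o^d$. By (a) and (b), the three functions above equal $1$ on this disc. So the integral over the disc is a product over the coordinates. A coordinate cutting out some $D_i\ni P$ contributes
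$$\int_{|t|<1}|t|^{w_i(s)-1}\,dt=q^{-1}\frac{q-1}{q^{w_i(s)}-1},$$
and every other coordinate contributes $q^{-1}$. ∎

## 4. Proof of Theorem 1

Define the rational numbers
$$a=\max_i\frac{2(\kappa_i-B_i)}{A_i},\qquad b=\max_i\frac{2(\kappa_i-B_i)-1}{A_i}.$$
Thus $\min_iw_i(a)=1$, $\min_iw_i(b)=\frac12$, and $b<a$. Neither number depends on $L$.

**Each Euler factor converges for $\operatorname{Re}s>b$.** First, $b>0$. Otherwise all $w_i(0)$ would be positive, so $\zeta_{\mathbf G(\mathfrak o)}(0)$ would be finite for good $\mathfrak p$. This is impossible, because the degrees $\|R(y)\|^{1/2}$ are unbounded. The claim now follows from Proposition 3 and Lemma 5.

**Counting points.** Let $K_i=H^0(D_i,\mathcal O_{D_i})$. This is a finite extension of $K$, and the smooth variety $D_i$ is geometrically irreducible over it. Our last requirement on $N$ is that each $K_i/K$ is unramified outside $N$, and that $D_i$ spreads out over $\mathcal O_{K_i}[1/N]$ with geometrically irreducible fibres of dimension $d-1$.

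Let $n_i(\mathfrak p)$ be the number of $\mathcal O_K$-algebra homomorphisms $\mathcal O_{K_i}\to\mathbb F_q$. For good $\mathfrak p$, applying Lang–Weil to the fibre at each of them gives
$$|D_i(\mathbb F_q)|=n_i(\mathfrak p)\,q^{d-1}+O(q^{d-3/2}).$$
The number of points lying on $k$ of the divisors is $O(q^{d-k})$, because the étale maps $t$ have fibres of bounded size.

Fix $0<\varepsilon<\frac12$, and suppose that $w_i=w_i(s)$ has real part at least $\frac12+\varepsilon$ for all $i$. Then
$$\frac{q-1}{q^{w_i}-1}=q^{1-w_i}\big(1+O(q^{-1/2})\big).$$
In (5), the points of $\mathbb A^d$ contribute $1$. The points lying on $D_i$ alone contribute $n_i(\mathfrak p)q^{-w_i}+O(q^{-1-\varepsilon})$. The points lying on exactly $k\ge2$ divisors contribute $O(q^{-k(1/2+\varepsilon)})$. Hence, uniformly in such $s$ and in good $\mathfrak p$,
$$\zeta_{\mathbf G(\mathfrak o)}(s)=1+\sum_in_i(\mathfrak p)\,q^{-w_i}+O(q^{-1-\varepsilon}).\tag{6}$$

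**Factoring out Dedekind zeta functions.** Let $\zeta_i$ be the product of the Dedekind zeta functions of the field factors of $K_i\otimes_KL$, and let $\zeta_{i,\mathfrak p}$ be the product of its Euler factors above $\mathfrak p$. For good $\mathfrak p$, the number of primes of $K_i\otimes_KL$ above $\mathfrak p$ with residue field $\mathbb F_q$ is exactly $n_i(\mathfrak p)$. Therefore
$$\zeta_{i,\mathfrak p}(w_i)^{-1}=1-n_i(\mathfrak p)\,q^{-w_i}+O(q^{-1-2\varepsilon}).\tag{7}$$

For every $\mathfrak p$, the function
$$\Phi_{\mathfrak p}(s)=\zeta_{\mathbf G(\mathfrak o)}(s)\prod_i\zeta_{i,\mathfrak p}(w_i(s))^{-1}$$
is holomorphic on $\operatorname{Re}s>b$ and positive for real $s>b$. By (6) and (7), it equals $1+O(q^{-1-\varepsilon})$ for good $\mathfrak p$. So $\Phi=\prod_{\mathfrak p}\Phi_{\mathfrak p}$ converges absolutely and locally uniformly on $\operatorname{Re}s>b$. It too is holomorphic there and positive on the real axis.

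The Euler product, whose coefficients are non-negative, therefore converges for $\operatorname{Re}s>a$, and
$$\boxed{\ \zeta_{\mathbf G(\mathcal O_L)}(s)=\Phi(s)\prod_i\zeta_i\big(w_i(s)\big).\ }\tag{8}$$

**Conclusion.** The right side of (8) is meromorphic on $\operatorname{Re}s>b$. Its poles lie among the finitely many rational numbers at which some $w_i$ equals $1$. Choose a rational $\delta$ with $0<\delta\le a-b$ such that none of these numbers lies in $(a-\delta,a)$, and put
$$E=\prod_{i:\ w_i(a)=1}K_i .$$
Neither $\delta$ nor $E$ depends on $L$.

At $s=a$, the function $\Phi$ and the factors with $w_i(a)>1$ are finite and positive. A factor with $w_i(a)=1$ has a pole whose order is the number of field factors of $K_i\otimes_KL$, with positive leading coefficient. So the total order is $\beta(L)\ge1$, which proves part (2).

The series converges for $\operatorname{Re}s>a$ and has a pole at $a$, which proves part (1). Delange's theorem gives part (3). ∎

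## 5. Proof of Proposition 2

Write $E=K[\xi]$ with $\xi$ integral over $\mathcal O_K$. Then $\mathcal A=\mathcal O_K[\xi]$ is a free $\mathcal O_K$-module. Let $\Lambda=\mathcal A^3$, with bracket
$$[(u,v,z),(u',v',z')]=\big(0,0,2(uv'-u'v)\big).$$
This is an $\mathcal O_K$-Lie lattice of class $2$ with $[\Lambda,\Lambda]\subseteq2\Lambda$. Its group scheme is given by $\mathbf G_\Lambda(\mathfrak o)=(\Lambda\otimes\mathfrak o,*)$.

Fix $L$. For almost all $\mathfrak p$, the ring $\mathcal A\otimes\mathfrak o$ is the product of the completed valuation rings at the primes of $E\otimes_KL$ above $\mathfrak p$. Then $\mathbf G_\Lambda(\mathfrak o)$ is the direct product of the Heisenberg groups over these rings, and its zeta function is the product of theirs.

For the Heisenberg group we have $d=1$, $\|R(y)\|=\max(1,|y|)^2$ and $\|S(y)\|=1$. By Proposition 3, a good prime of norm $Q$ therefore contributes
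$$\int\max(1,|y|)^{-s}\,dy=1+(1-Q^{-1})\sum_{n\ge1}Q^{n(1-s)}=\frac{1-Q^{-s}}{1-Q^{1-s}}.$$
So $\zeta_{\mathbf G_\Lambda(\mathcal O_L)}(s)$ agrees, up to finitely many Euler factors, with
$$\prod_{L'}\frac{\zeta_{L'}(s-1)}{\zeta_{L'}(s)},$$
where $L'$ runs over the field factors of $E\otimes_KL$ and $\zeta_{L'}$ is the Dedekind zeta function.

For both Euler products, each factor converges strictly to the left of the global abscissa and is positive at that abscissa. For the first this was shown in §4, and for the second it is evident. Removing finitely many factors therefore changes neither the abscissa nor the pole order. Hence $a=2$, and the pole order is the number of field factors of $E\otimes_KL$. The last assertion follows from $\mathbb Q(i)\otimes_{\mathbb Q}\mathbb Q(i)\cong\mathbb Q(i)\times\mathbb Q(i)$. ∎

In [DV, §4.2] the invariance of the pole order is asserted without proof. Formula (8) shows why it fails: the order counts irreducible components over $L$, and these can split when $L$ grows.
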